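\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\wa}{W^{e}_{\mathrm{aff}}}
\newcommand{\Lt}{\Lambda^{\tau}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title{Twisted $K$-theory and the two Weyl maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

A virtual representation of a compact connected Lie group $G$ is
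determined by its restriction to a maximal torus $T$, and the
restrictions which occur are those fixed by the Weyl group $W$.  Freed,
Hopkins and Teleman discovered that the positive energy representations
of the loop group of $G$ are described by a twisted equivariant
$K$-group of $G$, acting on itself by conjugation.  In this paper we
show directly that, when $\pi_1G$ is torsion free, this $K$-group obeys
the same rule: restriction
\[
K_G^{\tau+\ast}(G)\longrightarrow K_T^{\tau+\ast}(T)^W
\]
is an isomorphism.  The outcome is a short proof of the main result
of~\cite{FHT1}, which is Theorem~4.27 there.

\begin{thm}[Freed--Hopkins--Teleman]\label{thm:main}
Let $G$ be a compact connected Lie group of rank $n$ with $\pi_1G$
torsion free, and let $\tau$ be a non-degenerate twisting for the
conjugation action, with class in $H^3_G(G;\Z)\times H^1_G(G;\Z/2)$.
Then $K_G^{\tau+n+1}(G)=0$ and
\[
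K_G^{\tau+n}(G)\cong
\Hom_{\wa}\bigl(\Lt,H^n_c(\ft)\otimes\Z(\epsilon)\bigr).
\]
A choice of one point in each free $\wa$-orbit in $\Lt$ gives a basis of
this group.  If $T\subset H\subset G$, with $H$ closed and connected and
$\pi_1H$ torsion free, then restriction to $K_H^{\tau+n}(H)$ is the
inclusion of the $\wa(G)$-equivariant functions among the
$\wa(H)$-equivariant ones.
\end{thm}

Here $\Lt$ is the set of $\tau$-twisted weights of $T$, $\wa$ is the
extended affine Weyl group, and $\epsilon$ is a sign coming from the
grading of $\tau$; the definitions are in \S\ref{sec:notation}.  No
positivity or symmetry is asked of $\tau$, and it need not come from a
central extension of the loop group.  We also recover the two
corollaries in~\cite{FHT1} which identify the $K$-group with a quotient
of the representation ring $R(G)$.  The introduction to~\cite{FHT1}
announces in addition a comparison with loop group representations for
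every connected $G$.  That statement is proved in the
sequels~\cite{FHT2,FHT3}, and we touch on it only for simple, simply
connected groups (Remark~\ref{rem:loop}).

The proof plays two maps against each other.  Writing $N$ for the
normalizer of $T$, the formula $[g,t]\mapsto gtg^{-1}$ defines
\emph{Weyl maps}
\[
G\times_TT\to G\qquad\text{and}\qquad G\times_NT\to G,
\]
of degrees $|W|$ and $1$.  The first shows that a class which vanishes
on $T$ has finite order.  The second embeds $K_G^{\tau+\ast}(G)$ in
$K_N^{\tau+\ast}(T)$.  But the latter is a twisted $K$-group of a finite
group acting on a finite set, and so has no torsion.  Hence restriction
to $T$ is injective.  It reaches all the invariants because each of them
is the sum of the $W$-translates of a class supported near one regular
element.

The earlier proofs are of two kinds.  Those of the first kind assemble
the answer from the representation rings of all the centralizers.
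In~\cite{FHT1} these form a sheaf on the space of conjugacy classes,
which is identified and then handled with two spectral sequences.  For
simple, simply connected groups, Kitchloo and Morava~\cite{KM},
Kitchloo~\cite{Kit} and Meinrenken~\cite{Mein} filter by the faces of an
alcove and compute the homology of the resulting complex.  Proofs of the
second kind, in~\cite[\S\S5--7]{FHT3} and in the account of Bunke and
Schr\"oder~\cite{BS}, exhibit $K_G^{\tau+\ast}(G)$ as a summand of
$K_N^{\tau+\ast}(T)$.  They then find the summand by studying induction
to the centralizers, where the singular weights are eliminated by the
Borel--Weil--Bott theorem.

Our argument is closest to~\cite{FHT3}.  The use of the map
$G\times_NT\to G$, the injectivity of pullback along it, and the
decomposition into weight spaces in Proposition~\ref{prop:weights} all
come from there.  Transfer from $N$ goes back to Becker and
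Gottlieb~\cite{BG}, and Lemma~\ref{lem:nilpotent} is
Segal's~\cite{Segal}.  Reduction to $T$ with complex coefficients is
in~\cite{FHTc}.  Loizides~\cite{Loi} remarks that his construction on
the torus could give injectivity up to torsion at the primes dividing
$|W|$, and Fok~\cite[Proposition~2.4]{Fok} records injectivity for
simple, simply connected groups with an appeal to~\cite{FHT3}.

The step which appears to be new is to use nothing about
$K_N^{\tau+\ast}(T)$ except that it is torsion free.  This removes the
main work in both kinds of proof, since the contribution of the singular
weights never has to be determined.  The proof of
Theorem~\ref{thm:main} needs no sheaf, spectral sequence or cell
decomposition, no local model at a singular conjugacy class, and no
index or character formula.  Each Weyl map is examined only over regular
elements.

Section~\ref{sec:example} runs through the argument for $SU(2)$.
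Section~\ref{sec:K} lists the standard properties of twisted $K$-theory
which we assume, and proves three general lemmas.  The computation
itself occupies \S\ref{sec:computation}.  Throughout, $K$-theory is
complex and has compact supports, and $\T$ is the circle group.

\numberwithin{equation}{section}

\section{The argument by example}\label{sec:example}

This section is an illustration, and nothing later depends on it.  Take
$G=SU(2)$ and a twisting $k>0$ in $H^3_G(G;\Z)\cong\Z$.  Over each point
of the circle $T$ the twisted weights form a copy of $\Z$, and one trip
around $T$ shifts them by $2k$.  They therefore sweep out a covering
space of $T$ made of $2k$ lines,
\[
Y=\Z/2k\times\R,
\]
on which $W$ acts by $(j,\xi)\mapsto(-j,-\xi)$.  The group
$K_T^{\tau+\ast}(T)$ is $K^{\ast}(Y)$, which is $\Z^{2k}$ in degree $1$
and zero in degree $0$.  Since $W$ reverses orientations, the invariants
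are the odd functions on $\Z/2k$.  They form a group of rank $k-1$.

The group $K_N^{\tau+\ast}(T)$ is $K_W^{\ast}(Y)$.  The lines exchanged
in pairs give $\Z^{k-1}$ in degree $1$.  The lines $j=0$ and $j=k$,
which carry the singular weights, give $\Z^2$ in degree $0$.  To see
that this $\Z^2$ contributes nothing to the $K$-theory of $G$, take
$x\in K_G^{\tau+0}(G)$.  It vanishes on $T$, so it is killed by a power
of $2$, the degree of $S^2\times S^1\to S^3$.  Its image in $\Z^2$ is
therefore zero.  Since $S^2\times_WS^1\to S^3$ has degree one, $x$ is
zero.

\section{Twisted $K$-groups}\label{sec:K}

\subsection{Standard properties}

Let $H$ be a compact Lie group and $X$ an $H$-manifold.  We represent a
twisting $\tau$ by an equivariant bundle $\cA$ of $\Z/2$-graded
$C^{\ast}$-algebras.  The fiber $\cA_z$ is the algebra $\K(\cH_z)$ of
compact operators on a graded Hilbert space, and near $z$ the bundle has
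a trivialization which is equivariant for the stabilizer $H_z$.  Up to
Morita equivalence these bundles are classified by
$H^3_H(X;\Z)\times H^1_H(X;\Z/2)$.  The grading of $\cA_z$ is induced by
exactly two gradings of $\cH_z$, and the class in $H^1$ is that of the
resulting double cover.  The twisted $K$-groups are those of the graded
algebra of sections vanishing at infinity:
\[
K_H^{\tau+q}(X)=K^H_{-q}\bigl(C_0(X;\cA)\bigr).
\]
See~\cite{AS} and~\cite[\S2]{Tu} for this model and its relation to
Fredholm operators and graded central extensions.  To pass to it from
the model of~\cite{FHT1}, one takes the compact operators on the locally
universal twisted Hilbert bundle.

We always take $\cA$ to be \emph{stable}, meaning unchanged up to
isomorphism by tensoring with
$\K(L^2(H)\otimes\ell^2\otimes\C^{1|1})$.  This loses no generality, and
it persists under restriction to submanifolds and closed subgroups.
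Besides homotopy and Morita invariance, products, and extension by zero
$\iota_!$ along an open embedding $\iota$, we use three facts.

\begin{itemize}
\item[(K1)] (Green--Julg~\cite{Julg,Bla}.)  The group
$K_H^{\tau+q}(X)$ is $K_{-q}$ of the algebra $C_0(X;\cA)^H$ of invariant
sections.  Restriction to a closed subgroup is induced by the inclusion
of these algebras.

\item[(K2)] (Induction, a consequence of (K1).)  If $L\subset H$ is
closed, $X$ is an $L$-manifold and $\tau$ is a twisting of
$H\times_LX$, then restriction
$K_H^{\tau+q}(H\times_LX)\to K_L^{\tau+q}(X)$ is an isomorphism.

\item[(K3)] (Thom isomorphism~\cite[\S5]{Kas}, \cite[\S2]{Tu}.)  If
$E\to X$ is a real $H$-vector bundle of rank $k$ and $\sigma$ is a
twisting of $E$, then $K_H^{\sigma+q}(E)\cong K_H^{\sigma'+q-k}(X)$ for
some twisting $\sigma'$ of $X$.  If $V$ is a complex representation,
multiplication by the Bott class $\beta_V$ is an isomorphism
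$K_H^{\tau+q}(X)\to K_H^{\tau+q}(X\times V)$.
\end{itemize}

\subsection{Three lemmas}

The following are familiar, but we include their proofs.

\begin{lem}\label{lem:free}
If $E$ is a real $H$-vector bundle of constant rank over a finite set,
then $K_H^{\sigma+q}(E)$ is torsion free for every twisting $\sigma$ and
every $q$.
\end{lem}

\begin{proof}
By (K3) we may replace $E$ by the finite set.  By (K1) the group is then
a $K$-group of a graded $C^{\ast}$-algebra of compact operators.  Such
an algebra is a direct sum of simple ideals $\K(\cH_i)$.  The grading
automorphism preserves some of these and exchanges the rest in pairs.
The algebra is thus a direct sum of graded algebras, each Morita
equivalent to $\C$ or to the Clifford algebra on one generator.  Each of
them contributes $\Z$ or $0$.
\end{proof}

\begin{lem}\label{lem:nilpotent}
If $X$ is compact and $c\in K_H^0(X)$ vanishes on every orbit, then $c$
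is nilpotent.
\end{lem}

\begin{proof}
Write $c=[E]-[E']$.  The fibers at $z$ are isomorphic representations of
$H_z$, so $E\cong E'$ over the orbit of $z$, and hence over a closed
invariant neighborhood of it.  Cover $X$ by finitely many such
neighborhoods $A_1,\dots,A_m$.  Then $c$ lifts to each $K_H^0(X,A_i)$,
and $c^m$ lifts to $K_H^0(X,X)=0$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $f:M\to X$ be a smooth equivariant map of closed $H$-manifolds, and
$\phi:TM\to f^{\ast}TX$ an equivariant isomorphism.  There is a class
$u\in K_H^0(X)$ with the following properties.
\begin{itemize}
\item[i)] If $x\in K_H^{\tau+q}(X)$ and $f^{\ast}x=0$, then $ux=0$.
\item[ii)] Suppose that $z\in X$ has $d$ preimages, all fixed by $H_z$,
and that at each of them $df$ is joined to $\phi$ by a path of
$H_z$-equivariant isomorphisms.  Then $u|_z=d$ in $R(H_z)$.
\end{itemize}
\end{lem}

\begin{proof}
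The class is the pushforward $f_!(1)$.  Choose an equivariant embedding
$i:M\to V$ in a complex representation.  The normal bundle of
$(f,i):M\to X\times V$ is the cokernel of
\[
(df,di):TM\to f^{\ast}TX\oplus V.
\]
Deform this monomorphism linearly to $(\phi,di)$, and then linearly to
$(\phi,0)$.  It remains a monomorphism, so the normal bundle is
identified with $M\times V$.  Let $\iota:M\times V\to X\times V$ be the
inclusion of the interior of a closed tubular neighborhood, and define
$u$ by $u\beta_V=\iota_!\beta_V$.

If $f^{\ast}x=0$, the pullback of $x$ vanishes on the closed tubular
neighborhood, which deforms to $M$.  So its product with
$\iota_!\beta_V$ is zero, and i) follows from (K3).

In ii), the fiber $\{z\}\times V$ meets $M$ transversally in $d$ fixed
points.  Hence $u|_z\,\beta_V$ is a sum of $d$ terms.  Each is the
pullback of $\beta_V$ along the automorphism of $V$ which takes
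$0\oplus V$ to the normal space and then applies our identification.  At
the point in question, the linear path from $(df,di)$ to $(\phi,di)$ is
homotopic, through monomorphisms with second component $di$, to the path
given by the hypothesis.  Along the modified deformation the first
component is always invertible, so $0\oplus V$ is always a complement to
the image.  The automorphism is therefore equivariantly homotopic to the
identity, and each term equals $\beta_V$.
\end{proof}

\section{Computation of $K_G^{\tau}(G)$}\label{sec:computation}

\subsection{Notation and assumptions}\label{sec:notation}

From now on
\begin{itemize}
\item $G$ is compact and connected, of rank $n$, with $\pi_1G$ torsion
free;
\item $T$ is a maximal torus, $N$ its normalizer, and $W=N/T$;
\item $\fg=\ft\oplus\ft^{\perp}$ is the Lie algebra, with an invariant
inner product;
\item $\Pi=\ker(\exp:\ft\to T)$, and $\Lambda$ is the character group of
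$T$;
\item $\wa=\Pi\rtimes W$, with $\gamma=(\pi,w)$ acting on $\ft$ by
$\xi\mapsto w\xi+\pi$.
\end{itemize}

We use the following classical facts~\cite{Bou}.  Every element of $G$
is conjugate into $T$.  If $Z$ is a compact connected group with maximal
torus $T$, then $R(Z)\to R(T)$ is injective and the Weyl group of $Z$ is
generated by reflections.  Because $\pi_1G$ is torsion free, the derived
group of $G$ is simply connected, and so by Borel's theorem~\cite{Borel}
every centralizer $Z(g)$ is connected.  In particular $Z(t)=T$ when
$t\in T$ is \emph{regular}, that is, when no root takes the value $1$ at
$t$.

Let $\tau$ be a twisting of $G$, represented by $\cA$.  The action of
$Z(g)$ on $\cA_g$ comes from an action on $\cH_g$ of a central extension
of $Z(g)$ by $\T$.  Being connected, this group preserves each of the
two gradings of $\cH_g$.  For $t\in T$, restrict the extension to
$T\subset Z(t)$.  The result is a torus, and a \emph{weight at $t$} is a
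character of it which is the identity on $\T$.  By local triviality the
weights form a principal $\Lambda$-bundle
\[
p:Y\to T.
\]
The action of $N$ on $\cA$ induces actions of $W$ on $Y$ and on the
double cover of $T$ formed by the gradings.

Put $\Lt=p^{-1}(e)$.  For $\lambda\in\Lt$ let $j_\lambda:\ft\to Y$ be
the lift of $\exp$ with $j_\lambda(0)=\lambda$.  If $\gamma=(\pi,w)$,
then $w\circ j_\lambda\circ\gamma^{-1}$ is another lift of $\exp$.  The
action of $\wa$ on $\Lt$ is defined by
\begin{equation}\label{eq:action}
j_{\gamma\lambda}=w\circ j_\lambda\circ\gamma^{-1}.
\end{equation}
It satisfies $\gamma(\lambda+\mu)=\gamma\lambda+w\mu$ for
$\mu\in\Lambda$.  So $\Pi$ acts by translations
$\lambda\mapsto\lambda+b(\pi)$, for a $W$-equivariant homomorphism
$b:\Pi\to\Lambda$.

\begin{assumption}
The twisting is \emph{non-degenerate}: $b$ is injective.
\end{assumption}

In the same way $\wa$ permutes the two lifts of $\exp$ to the cover of
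gradings, and this defines $\epsilon:\wa\to\Z/2$.  Fix one of the two
lifts, and an orientation of $\ft$.  Then
$H^n_c(\ft)\otimes\Z(\epsilon)$ becomes the module $\Z(s)$, a copy of
$\Z$ on which $\gamma=(\pi,w)$ acts by
\[
s(\gamma)=(-1)^{\epsilon(\gamma)}\det w.
\]

\subsection{The action of $\wa$ on $\Lt$}

\begin{lem}\label{lem:embed}
There is a $W$-fixed point $\lambda_0\in\Lt$, and a $\wa$-equivariant
injection $\lambda\mapsto\xi_\lambda$ of $\Lt$ into $\ft$.
\end{lem}

\begin{proof}
Let $G^\tau$ be the central extension of $G=Z(e)$.  Its derived group is
a connected covering of the simply connected derived group of $G$, and
so meets $\T$ trivially.  The identity character of $\T$ therefore
extends to $G^\tau$, and the extension restricts to a $W$-fixed weight
$\lambda_0$.  Since $b$ is injective it extends to a linear isomorphism
$\ft\to\Lambda\otimes\R$.  Set $\xi_\lambda=b^{-1}(\lambda-\lambda_0)$.
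\end{proof}

Write $[\lambda]$ for the characteristic function of $\lambda\in\Lt$.

\begin{lem}\label{lem:basis}
As $\lambda$ runs through representatives of the free $\wa$-orbits, the
functions $\sum_{\gamma\in\wa}s(\gamma)[\gamma\lambda]$ form a basis of
$\Hom_{\wa}(\Lt,\Z(s))$.
\end{lem}

\begin{proof}
There are finitely many orbits, since $\Lambda/b(\Pi)$ is finite.  So it
is enough to show that an equivariant function vanishes at each
$\lambda$ with non-trivial stabilizer.  That stabilizer is also the
stabilizer of $\xi_\lambda$.  It therefore maps isomorphically to the
stabilizer in $W$ of $t=\exp\xi_\lambda$, which is the Weyl group of the
connected group $Z(t)$.  Hence it contains an element $\gamma=(\pi,w)$
with $w$ a reflection.  Now $\gamma$ fixes $\xi_\lambda$, and $w$ is
represented in $Z(t)$ and so fixes the gradings at $t$.  Thus
$\epsilon(\gamma)=0$ and $s(\gamma)=-1$, which forces the function to
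vanish at $\lambda$.
\end{proof}

\subsection{The torus and its normalizer}

\begin{prop}\label{prop:weights}
There is a $W$-equivariant twisting $\sigma$ of $Y$, whose cover of
gradings is pulled back from $T$, for which
\[
K_N^{\tau+q}(T)\cong K_W^{\sigma+q}(Y)\qquad\text{and}\qquad
K_T^{\tau+q}(U)\cong K^{\sigma+q}(p^{-1}U)
\]
for all open $U\subset T$.  The second isomorphism commutes with
extension by zero and with the action of $W$.
\end{prop}

\begin{proof}
For $t\in T$ decompose $\cH_t$ into its weight spaces $\cH_y$,
$y\in p^{-1}(t)$.  They are graded subspaces, and are non-zero by
stability.  A $T$-invariant compact operator on $\cH_t$ is a family of
compact operators on the $\cH_y$ whose norms tend to zero.  In an
equivariant local trivialization of $\cA$ this decomposition is
constant.  So the algebras $\cB_y=\K(\cH_y)$ form a $W$-equivariant
twisting $\sigma$ of $Y$, and
\[
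C_0(U;\cA)^T=C_0(p^{-1}U;\cB),\qquad C(T;\cA)^N=C_0(Y;\cB)^W.
\]
Being stable for $N$, the bundle $\cA|_T$ absorbs the tensor factor
$\K(L^2(W)\otimes\ell^2\otimes\C^{1|1})$.  As $T$ acts trivially on this
factor, $\cB$ absorbs it too, and so is stable for $W$.  Now apply (K1).
\end{proof}

Since $\Pi$ acts freely on $\Lt$, each $j_\lambda$ is a diffeomorphism
onto a component of $Y$, and the components correspond to the points of
the finite set $\Lt/\Pi$.

\begin{cor}\label{cor:N}
The groups $K_N^{\tau+q}(T)$ are torsion free.
\end{cor}

\begin{proof}
By~\eqref{eq:action} and Lemma~\ref{lem:embed}, the formula
$j_\lambda(\xi)\mapsto(\Pi\lambda,\,\xi-\xi_\lambda)$ defines a
$W$-equivariant diffeomorphism $Y\to(\Lt/\Pi)\times\ft$.  So $Y$ is a
$W$-vector bundle over a finite set, and Lemma~\ref{lem:free} applies.
\end{proof}

\begin{cor}\label{cor:T}
We have $K_T^{\tau+n+1}(T)=0$, and there is an isomorphism
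\[
K_T^{\tau+n}(T)\cong\Hom_\Pi(\Lt,\Z(s))
\]
which carries the $W$-invariants onto $\Hom_{\wa}(\Lt,\Z(s))$.  For any
small open ball $U\subset T$, extension by zero
$K_T^{\tau+n}(U)\to K_T^{\tau+n}(T)$ is surjective.
\end{cor}

\begin{proof}
Since $\ft$ is contractible, $j_\lambda^{\ast}\cB$ is the bundle of
compact operators on a Hilbert bundle.  This is unique up to tensoring
with a line bundle, necessarily trivial, and it is graded by our fixed
lift to the cover of gradings.  Its twisted $K$-groups are thereby
identified with $K^q(\ft)$, and the opposite grading would change the
identification by a sign.  Now $K^{n+1}(\ft)=0$ and
$K^n(\ft)=H^n_c(\ft)=\Z$.  This gives the vanishing.

For $x\in K_T^{\tau+n}(T)=K^{\sigma+n}(Y)$ put
$f_x(\lambda)=j_\lambda^{\ast}x\in\Z$.  An element $\gamma=(\pi,w)$
changes the orientation of $\ft$ by $\det w$ and the grading by
$\epsilon(\gamma)$, so~\eqref{eq:action} gives
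\begin{equation}\label{eq:equiv}
f_{wx}(\gamma\lambda)=s(\gamma)f_x(\lambda).
\end{equation}
Taking $w=1$ shows that $f_x$ is $\Pi$-equivariant.  The map
$x\mapsto f_x$ is bijective because $Y$ has one component for each
$\Pi$-orbit, and~\eqref{eq:equiv} identifies the invariants.  Finally,
every component of $Y$ contains a sheet of $p^{-1}U$, and extension by
zero from a ball to $\ft$ is an isomorphism.
\end{proof}

Let $\delta_\lambda\in K_T^{\tau+n}(T)$ be the class corresponding to
the function $\sum_{\pi\in\Pi}s(\pi)[\pi\lambda]$.
By~\eqref{eq:equiv},
\begin{equation}\label{eq:norm}
\sum_{w\in W}w\,\delta_\lambda=\sum_{w\in W}s(w)\,\delta_{w\lambda}
\quad\text{corresponds to}\quad
\sum_{\gamma\in\wa}s(\gamma)[\gamma\lambda].
\end{equation}

\subsection{The main computation}

A $G$-invariant section of $\cA$ restricts to an $N$-invariant section
over $T$.  So restriction is a map
\[
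r:K_G^{\tau+q}(G)\to K_T^{\tau+q}(T)^W.
\]

\begin{prop}\label{prop:kernel}
Let $L$ be $T$ or $N$.  Every element of the kernel of
$K_G^{\tau+q}(G)\to K_L^{\tau+q}(T)$ is killed by a power of the index
$d=[N:L]$.
\end{prop}

\begin{proof}
By (K2) this is the kernel of pullback along the Weyl map
\[
\omega:G\times_LT\to G,\qquad[g,t]\mapsto gtg^{-1}.
\]
A tangent vector at $[g,t]$ is the velocity at $a=0$ of a curve
$[g\exp(-a\eta),\,t\exp(a\zeta)]$, with $\eta\in\ft^{\perp}$ and
$\zeta\in\ft$.  Trivialize the tangent bundle of $G$ by left
translation, and for $0\le v\le1$ let $\phi_v$ send this vector to
\begin{equation}\label{eq:framing}
\Ad_g\bigl(\eta-v\Ad_t^{-1}\eta+\zeta\bigr).
\end{equation}
This is independent of the representative $(g,t)$ and is
$G$-equivariant.  Differentiating $\omega$ shows that $\phi_1=d\omega$.
Since $\Ad_t$ is orthogonal, $\phi_v$ is invertible for $v<1$, and it is
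invertible for $v=1$ as well when $t$ is regular.  Let $u\in K_G^0(G)$
be the class given by Lemma~\ref{lem:transfer} for $\omega$ and
$\phi_0$.

Choose a regular $t_0\in T$.  If $gtg^{-1}=t_0$ with $t\in T$, then
$gTg^{-1}\subset Z(t_0)=T$, so $g\in N$.  Thus $t_0$ has $d$ preimages,
all fixed by $T$, and Lemma~\ref{lem:transfer}~ii) gives $u|_{t_0}=d$.
Put $c=u-d$.  As $t$ moves in the connected space $T$, the image of
$c|_t$ in $R(T)$ is constant, and hence zero.  Since $R(Z(t))\to R(T)$
is injective, $c$ vanishes on every conjugacy class.  By
Lemma~\ref{lem:nilpotent}, $c^m=0$ for some $m$.

If $\omega^{\ast}x=0$, then $(d+c)x=0$ by Lemma~\ref{lem:transfer}~i),
and so $d^mx=(-c)^mx=0$.
\end{proof}

\begin{cor}\label{cor:inj}
The map $r$ is injective.
\end{cor}

\begin{proof}
Suppose $r(x)=0$.  By Proposition~\ref{prop:kernel} with $L=T$, the
class $x$ has finite order.  By Corollary~\ref{cor:N} its image in
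$K_N^{\tau+q}(T)$ is zero.  By Proposition~\ref{prop:kernel} with $L=N$,
it is zero.
\end{proof}

\begin{prop}\label{prop:surj}
The map $r$ is surjective.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:T} we may take $q=n$.  Let $U\subset T$ be a small
ball of regular elements whose $W$-translates are disjoint.  By the
description of the derivative and fibers of $\omega$ just given,
$G\times_TU\to G$ is an open embedding, and its image meets $T$ in
$\coprod_w wU$.  A section $a\in C_0(U;\cA)^T$ therefore extends
uniquely to a $G$-invariant section over this image, and then by zero
over $G$.  The composite
\[
C_0(U;\cA)^T\to C(G;\cA)^G\to C(T;\cA)^T
\]
is $a\mapsto\sum_w wa$.  Its summands are homomorphisms with disjoint
supports, so their effects on $K$-theory add.  By the last assertion of
Corollary~\ref{cor:T}, the image of $r$ contains $\sum_w wx$ for every
$x\in K_T^{\tau+n}(T)$.  These classes span the invariants,
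by~\eqref{eq:norm} and Lemma~\ref{lem:basis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $r$ is an isomorphism by Corollary~\ref{cor:inj} and
Proposition~\ref{prop:surj}.  Corollary~\ref{cor:T} identifies its
target, and Lemma~\ref{lem:basis} gives the basis.  For
$T\subset H\subset G$, the set $\Lt$, the map $b$ and the isomorphism of
Corollary~\ref{cor:T} are the same for $H$ as for $G$, and the action of
$\wa(H)$ is the restriction of that of $\wa(G)$.  The last assertion
follows because restriction from $G$ to $T$ factors through $H$.
\end{proof}

\subsection{The module structure}

Since $r$ is $R(G)$-linear, the module structure can be read off on the
torus.  Let $U$ be a small ball about $e\in T$.  Then
$K_T^{\tau+n}(U)\cong K_T^{\tau}(\{e\})$ is the free abelian group on
$\Lt$, and $e^\mu\in R(T)$ acts by $\lambda\mapsto\lambda+\mu$.  The
basis element $\lambda$ is the generator supported on the sheet of
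$p^{-1}U$ through $\lambda$, so its extension by zero is
$\delta_\lambda$.  It follows that
\[
e^\mu\,\delta_\lambda=\delta_{\lambda+\mu}.
\]
In particular $R(G)$ acts on the functions in Theorem~\ref{thm:main} by
convolution.

Use $\lambda_0$ to identify $\Lt$ with $\Lambda$, and let
$\theta:R(T)\to K_T^{\tau+n}(T)$ be the $R(T)$-linear map
$e^\lambda\mapsto\delta_\lambda$.  Put
\[
F_\epsilon=\{t\in T\mid e^{b(\pi)}(t)=(-1)^{\epsilon(\pi)}
\text{ for all }\pi\in\Pi\}.
\]
This is a coset in $T$ of the finite group dual to $\Lambda/b(\Pi)$.
The \emph{Verlinde ideal} $I^\tau\subset R(G)$ consists of the virtual
characters vanishing at the regular points of $F_\epsilon$.

\begin{cor}\label{cor:module}
As an $R(G)$-module, $K_G^{\tau+n}(G)\cong R(G)/I^\tau$.
\end{cor}

\begin{proof}
The ideal of $R(T)$ generated by the elements
$e^{b(\pi)}-(-1)^{\epsilon(\pi)}$ is killed by $\theta$ and vanishes on
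$F_\epsilon$.  Modulo this ideal, $R(T)$ is spanned by the $e^\lambda$
with $\lambda$ in a set of representatives for $\Lambda/b(\Pi)$.  These
have linearly independent images under $\theta$, and they are linearly
independent as functions on $F_\epsilon$.  So the kernel of $\theta$
consists exactly of the elements vanishing on $F_\epsilon$.

The homomorphism $\epsilon$ is trivial on $W$, because $G$ fixes the
gradings at $e$.  By~\eqref{eq:norm}, the image of $r$ is therefore
spanned by the classes $\theta(A_\lambda)$, where
$A_\lambda=\sum_w\det(w)\,e^{w\lambda}$.  As $\pi_1G$ is torsion free,
the coroot lattice is a summand of $\Pi$, and some
$\tilde\rho\in\Lambda$ takes the value $1$ on every simple coroot.  By
the Weyl character formula the span of the $A_\lambda$ is
$\Delta\cdot R(G)$, where
\[
\Delta=A_{\tilde\rho}=e^{\tilde\rho}\prod_{\alpha>0}(1-e^{-\alpha}).
\]
So $\chi\mapsto r^{-1}\theta(\chi\Delta)$ maps $R(G)$ onto
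$K_G^{\tau+n}(G)$.  Its kernel is $I^\tau$, since $\Delta$ is non-zero
exactly at the regular points.
\end{proof}

A twisting is \emph{primitive} if it is equipped with an associative
isomorphism between its pullback along the multiplication of $G$ and the
sum of its pullbacks along the two projections.  Pushforward along the
multiplication then defines the Pontryagin product.  This makes
$K_G^{\tau+n}(G)$ an $R(G)$-algebra, whose unit is pushed forward from
$\{e\}$.

\begin{cor}\label{cor:ring}
If $\tau$ is primitive, the unit map induces an isomorphism of algebras
$R(G)/I^\tau\to K_G^{\tau+n}(G)$.
\end{cor}

\begin{proof}
Let $x$ generate the module, and write $1=\chi x$ and $x^2=\psi x$ with
$\chi,\psi\in R(G)$.  Then $x=\chi x^2=\psi\cdot1$.  So the unit map is
surjective, and its kernel is the annihilator $I^\tau$ of the module.
\end{proof}

\begin{rem}\label{rem:loop}
Let $G$ be simple and simply connected, with dual Coxeter number
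$h^{\vee}$, and let $\tau$ be $k+h^{\vee}$ times a generator of
$H^3_G(G;\Z)$, with $k\ge0$.  Then $\epsilon=0$, and $b$ is
$\pm(k+h^{\vee})$ times the basic inner product~\cite[\S3.1]{Mein}.  Use
that inner product to regard $\Lambda$ as a subset of $\ft$, and let
$\rho$ be half the sum of the positive roots.  The regular points of
$F_\epsilon$ are then the $W$-translates of the elements
$\exp\bigl((\mu+\rho)/(k+h^{\vee})\bigr)$, with $\mu$ dominant of level
at most $k$.  The level $k$ fusion ring of the loop group is known to be
the quotient of $R(G)$ by the ideal of virtual characters vanishing at
these points~\cite{Bea,Tel}.  As $n\equiv\dim G\pmod 2$,
Corollary~\ref{cor:ring} identifies it with $K_G^{\tau+\dim G}(G)$ under
the Pontryagin product.
\end{rem}

\end{document}
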